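\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\TV}{\text{\rm Tot.Var.}}
\newcommand{\hyp}{\text{\rm Hyp}}
\newcommand{\Dlin}{\Delta^{\rm lin}}

\begin{document}

\title[Stability with respect to the flux]{A Short Proof of the Stability of
the Standard Riemann Semigroup with Respect to the Flux}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Bianchini and Colombo showed that the distance between the semigroups
generated by two hyperbolic systems
\[
u_t+f(u)_x=0, \qquad u_t+g(u)_x=0
\]
is controlled by their distance on Riemann data. We give an elementary proof
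of their estimate, with the same constant. One integration by parts shows that
the difference of the semigroups is almost linear where the data vary little.
The triangle inequality then carries the bound from single jumps to all
functions of bounded variation.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that the hyperbolic system of conservation laws
\begin{equation}\label{E:sys}
u_t+f(u)_x=0
\end{equation}
has a \emph{Standard Riemann Semigroup} (SRS) $S^f$, see \cite{Br1,Br3,BCP},
and let $S^g$ be the SRS of a second flux $g$. The main theorem of Bianchini
and Colombo \cite[Theorem~2.1]{BC} bounds $\|S^f_tu-S^g_tu\|_{L^1}$ in terms
of Riemann problems alone. The purpose of this note is to give a short direct
proof. As in \cite{BC}, the semigroups are taken as given, and the total
variation of the data may be large.

The proof in \cite{BC} builds a tangent vector to each semigroup, by patching
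Riemann solutions and linear solutions along a sequence of coverings of the
line and interpolating in time. It then quotes Bressan's theorem that the SRS
solves the resulting quasidifferential equation, which rests on his local
integral estimates, see \cite{Br1,Br2}. The linear pieces are measured by a
distance between matrices taken from \cite{Bi}, and this is related to the
nonlinear Riemann problems through a limit of rescaled fluxes. Another route,
mentioned in \cite{BC} and used for the Euler equations in \cite{CCZ}, is to
insert front tracking approximations in Bressan's error formula. It requires
a convergent scheme, and the bound it gives directly contains the total
variation of the approximations, which may exceed that of the solution.

The proof below needs no tangent vectors, no distance between matrices, no
approximation scheme and no description of the waves in a Riemann solution.
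Its only analytic ingredient is a comparison with the linearized system,
Lemma~\ref{L:lin}, which we prove from the weak form of \eqref{E:sys} with one
test function. We apply this lemma both to the datum and to the Riemann data
formed by its increments, and we add up the increments in the linearized
system, where they do not interact.

Several ideas are borrowed. The error formula, and the separate treatment of
large jumps and of intervals of small variation, are due to Bressan \cite{Br1}
and are also used in \cite{BC}. Lemma~\ref{L:lin} is a version of one of the
local estimates in \cite{Br1}. Its proof is a dual form of the integration
along characteristics of Bressan and LeFloch \cite{BL}, see also
\cite[Theorem~9.4]{Br3} and \cite{BG}. The total variation is bounded by
comparing a solution with its translates, as in the scalar theory \cite{K};
for related bounds for systems see \cite[Section~13]{BB}.

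Section~\ref{S:main} contains the statements and Section~\ref{S:proof} the
complete proofs. Section~\ref{S:rem}, on which the proofs do not depend,
discusses the standing assumptions.

\section{Notation and Main Result}\label{S:main}

Let $\Omega\subseteq\R^n$ be open. All data are right continuous functions of
bounded variation on $\R$, each with values in a compact subset of $\Omega$.
They need not be integrable, so $L^1$ distances may be infinite. A \emph{step}
is a function $\sigma$ equal to a state $\sigma^-$ on $]-\infty,\xi[$ and to a
state $\sigma^+$ on $[\xi,+\infty[$, for some $\xi\in\R$. We allow
$\sigma^-=\sigma^+$.

We write $f\in\hyp(\Omega)$ if $f\in C^1(\Omega,\R^n)$, each matrix $Df(p)$ is
diagonalizable with real eigenvalues, and \eqref{E:sys} generates an SRS. This
is a family of maps $S^f_t\colon\D^f\to\D^f$, $t\geq0$, such that
\begin{itemize}
\item[(i)] $S^f_0={\rm Id}$ and $S^f_t\circ S^f_s=S^f_{t+s}$;
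\item[(ii)] $\|S^f_tu-S^f_sv\|_{L^1}\leq
L_f\,\bigl(|t-s|+\|u-v\|_{L^1}\bigr)$ for all $u,v\in\D^f$ and $t,s\geq0$;
\item[(iii)] piecewise constant data evolve, for a short time, according to
the standard solutions of the Riemann problems at their jumps.
\end{itemize}
As in \cite{BC}, the trajectories are weak solutions of \eqref{E:sys}, and the
trajectory of a step is the self-similar solution of its Riemann problem.

For an open interval $I=\,]a,b[$, possibly unbounded, set
$I_t=\,]a+\hat\lambda t,\,b-\hat\lambda t[$. Throughout, an SRS is understood
to have the following usual properties. They are left implicit in \cite{BC},
where they underlie the proof, and the theorem would be false under
(i)--(iii) alone; see Section~\ref{S:rem}.
\begin{itemize}
\item[(a)] \emph{Translation invariance.} Translations in $x$ preserve the
domain and commute with the semigroup.
\item[(b)] \emph{Finite propagation speed.} There are $L,\hat\lambda>0$ such
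that
\[
\|S^f_tu-S^f_tv\|_{L^1(I_t)}\leq L\,\|u-v\|_{L^1(I)}
\]
for all $u,v\in\D^f$, all $t\geq0$ and all open intervals $I$.
\item[(c)] \emph{The domain contains its Riemann data.} If $u$ is in the
domain, so are the steps from $u(x-)$ to $u(x+)$. So are the steps from $u(x)$
to $u(y)$, for $x<y$, whenever $\TV(u;[x,y])$ does not exceed some
$\delta_u>0$.
\end{itemize}
Property (c) is needed only for the smaller of the two domains. The constants
in (b) may be increased freely, and they do not appear in the result.

Let $f,g\in\hyp(\Omega)$ with $\D^g\subseteq\D^f$. Following \cite{BC}, define
\[
\hat d(f,g)=\sup_\sigma
\frac{\|S^f_1\sigma-S^g_1\sigma\|_{L^1}}{|\sigma^+-\sigma^-|},
\]
where $\sigma$ ranges over the nonconstant steps in $\D^g$ that jump at the
origin.

\begin{theorem}[Bianchini and Colombo]\label{T:main}
Let $f,g\in\hyp(\Omega)$ with $\D^g\subseteq\D^f$. For every $u\in\D^g$ and
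$t\geq0$,
\begin{equation}\label{E:main}
\|S^f_tu-S^g_tu\|_{L^1}\leq
L_f\cdot\hat d(f,g)\cdot\int_0^t\TV(S^g_su)\,ds .
\end{equation}
\end{theorem}

The theorem is obtained by integrating in time the following estimate.

\begin{proposition}\label{P:rate}
Under the same assumptions, for every $u\in\D^g$,
\begin{equation}\label{E:rate}
\limsup_{h\to0^+}\frac1h\,\|S^f_hu-S^g_hu\|_{L^1}
\leq\hat d(f,g)\cdot\TV(u).
\end{equation}
\end{proposition}

Given $\bar u\in\Omega$, write $Df(\bar u)=\sum_k\lambda_kP_k$, where the
$\lambda_k$ are the eigenvalues and the $P_k$ the spectral projections. The
system $v_t+Df(\bar u)v_x=0$ is solved by the linear operators
\begin{equation}\label{E:E}
(E^f_hv)(x)=\sum_kP_k\,v(x-\lambda_kh).
\end{equation}

\begin{lemma}\label{L:lin}
Let $f\in\hyp(\Omega)$ and $\bar u\in\Omega$, with
$|\lambda_k|\leq\hat\lambda$ for all $k$. For every $\epsilon>0$ there is
$\delta>0$ with the following property. If $v\in\D^f$ and the open interval
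$I$ satisfy
\begin{equation}\label{E:small}
\sup_I|v-\bar u|\leq\delta,\qquad \TV(v;I)\leq\delta,
\end{equation}
then
\begin{equation}\label{E:lin}
\|S^f_hv-E^f_hv\|_{L^1(I_h)}\leq\epsilon\,h\,\TV(v;I)
\end{equation}
for all small $h>0$. If $I=\R$, this holds for all $h>0$.
\end{lemma}

\section{Proof of the main result}\label{S:proof}

We may assume that $\hat d=\hat d(f,g)$ is finite. Write
$\Delta_hv=S^f_hv-S^g_hv$. By self-similarity and (a), every step
$\sigma\in\D^g$ satisfies
\begin{equation}\label{E:step}
\|\Delta_h\sigma\|_{L^1}\leq\hat d\,h\,|\sigma^+-\sigma^-|
\qquad\text{for all }h>0 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{P:rate}]
Fix $u\in\D^g$ and $\epsilon>0$, and let $K$ be the closure of the range of
$u$. Take the same $L$ and $\hat\lambda$ for both semigroups, with
$\hat\lambda$ bounding the moduli of the eigenvalues of $Df$ and $Dg$ on $K$.
For each $\bar u\in K$ choose $\delta(\bar u)\leq\delta_u$ so that
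Lemma~\ref{L:lin} holds for both fluxes.

Call an open interval $I$ \emph{good} if \eqref{E:small} holds with $v=u$,
some $\bar u\in K$ and $\delta=\delta(\bar u)$. Subintervals of good intervals
are good. Since $u$ has bounded variation, for each $\xi$ the intervals
$]\xi-\rho,\xi[$ and $]\xi,\xi+\rho[$ are good when $\rho$ is small: take
$\bar u=u(\xi-)$ and $\bar u=u(\xi+)$. Likewise $]-\infty,-R[$ and
$]R,+\infty[$ are good when $R$ is large. By compactness of $[-R,R]$, there is
a finite set $X$ such that all components of $\R\setminus X$ are good.

\smallskip
\noindent\emph{Near a point $\xi\in X$.} Let $\sigma\in\D^g$ be the step that
jumps at $\xi$ from $u(\xi-)$ to $u(\xi+)$. By (b) for both semigroups and by
\eqref{E:step},
\begin{equation}\label{E:jump}
\begin{aligned}
\int_{|x-\xi|\leq\hat\lambda h}|\Delta_hu|\,dx
&\leq\|\Delta_h\sigma\|_{L^1}
 +2L\int_{|x-\xi|\leq2\hat\lambda h}|u-\sigma|\,dx\\
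&\leq\hat d\,h\,|u(\xi+)-u(\xi-)|+o(h).
\end{aligned}
\end{equation}

\smallskip
\noindent\emph{On a good interval $I$.} Let $\Dlin_h=E^f_h-E^g_h$, both fluxes
being linearized at a state $\bar u$ for which $I$ is good. This operator is
linear and vanishes on constants.

Take points $y_0<\dots<y_m$ in $I$, and let $\sigma_j$ be the step that jumps
at $y_j$ from $u(y_{j-1})$ to $u(y_j)$. It lies in $\D^g$ by (c), and it
satisfies \eqref{E:small} on all of $\R$. Hence \eqref{E:step} and
Lemma~\ref{L:lin} give, for all $h>0$,
\begin{equation}\label{E:linstep}
\|\Dlin_h\sigma_j\|_{L^1}\leq(\hat d+2\epsilon)\,h\,|u(y_j)-u(y_{j-1})| .
\end{equation}
The function $\tilde u=u(y_0)+\sum_{j=1}^m\bigl(\sigma_j-u(y_{j-1})\bigr)$
equals $u(y_j)$ on $[y_j,y_{j+1}[$, and
$\Dlin_h\tilde u=\sum_j\Dlin_h\sigma_j$. Therefore
\[
\|\Dlin_h\tilde u\|_{L^1}\leq(\hat d+2\epsilon)\,h\,\TV(u;I).
\]
Now keep $h$ fixed, let the $y_j$ be the points of $2^{-\nu}\Z$ in
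$I\cap[-\nu,\nu]$, and let $\nu\to\infty$. Then $\tilde u\to u$ a.e.\ on $I$,
so that $\Dlin_h\tilde u\to\Dlin_hu$ a.e.\ on $I_h$ by \eqref{E:E}. By Fatou's
lemma the last bound also holds for $\|\Dlin_hu\|_{L^1(I_h)}$. Applying
Lemma~\ref{L:lin} to $u$ itself, we get for small $h$
\begin{equation}\label{E:good}
\|\Delta_hu\|_{L^1(I_h)}\leq(\hat d+4\epsilon)\,h\,\TV(u;I).
\end{equation}

\smallskip
Add \eqref{E:jump} over the points of $X$ and \eqref{E:good} over the
components of $\R\setminus X$. These finitely many regions of integration
cover $\R$, so
\[
\|\Delta_hu\|_{L^1}\leq(\hat d+4\epsilon)\,h\,\TV(u)+o(h).
\]
Since $\epsilon$ is arbitrary, \eqref{E:rate} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
We repeat the argument behind Bressan's error formula. The curve
$\Phi(s)=S^f_{t-s}S^g_su$, $0\leq s\leq t$, is well defined because
$\D^g\subseteq\D^f$, and it joins $S^f_tu$ to $S^g_tu$. By (i) and (ii), for
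$0\leq s<s+h\leq t$,
\[
\|\Phi(s+h)-\Phi(s)\|_{L^1}\leq L_f\,\|\Delta_h(S^g_su)\|_{L^1}
\leq L_f\,(L_f+L_g)\,h .
\]
Thus $s\mapsto\|\Phi(s)-\Phi(0)\|_{L^1}$ is Lipschitz continuous. By the first
inequality and Proposition~\ref{P:rate}, its derivative is a.e.\ at most
$L_f\,\hat d\,\TV(S^g_su)$. This function of $s$ is lower semicontinuous,
hence measurable, and integration over $[0,t]$ gives \eqref{E:main}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:lin}]
Set $A=Df(\bar u)$, $F(p)=f(p)-Ap$ and $C=\sum_k\|P_k\|$. Since
$DF(\bar u)=0$, we can choose $\delta$ so that the closed ball $B$ with centre
$\bar u$ and radius $(L+2)\delta$ lies in $\Omega$, and $F$ has Lipschitz
constant at most $\epsilon/(CL)$ on $B$.

Let $v$ and $I$ satisfy \eqref{E:small}, and put $w(t)=S^f_tv$. Recall that on
an open interval $J$
\[
\TV(z;J)=\sup_{\eta>0}\frac1\eta\int_{J\cap(J-\eta)}|z(x+\eta)-z(x)|\,dx .
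\]
Hence (a) and (b), applied to $v$ and $v(\cdot+\eta)$ on $I\cap(I-\eta)$, give
\[
\TV(w(t);I_t)\leq L\,\TV(v;I)\leq L\delta .
\]
Let $h>0$ satisfy $L_fh<\delta\,|I_h|$, where $|I_h|$ is the length of $I_h$.
This is true for small $h$, and for all $h$ if $I=\R$. For $t\leq h$ we have
$\|w(t)-v\|_{L^1}\leq L_fh$, so $|w(t)-v|\leq\delta$ at some point of $I_t$.
It follows that $w(t)$ maps $I_t$ into $B$, and therefore
\begin{equation}\label{E:F}
\TV\bigl(F(w(t));I_t\bigr)\leq\frac\epsilon C\,\TV(v;I),
\qquad 0\leq t\leq h .
\end{equation}

Given $\varphi\in C^1_c(I_h,\R^n)$ with $|\varphi|\leq1$, define
\[
\psi(t,x)=\sum_kP_k^T\,\varphi\bigl(x+\lambda_k(h-t)\bigr).
\]
Then $\psi_t+A^T\psi_x=0$ and $\psi(h,\cdot)=\varphi$. Moreover $|\psi|\leq C$,
and $\psi(t,\cdot)$ has compact support in $I_t$ for $0\leq t\leq h$. Since $w$
is a weak solution, continuous in time with respect to the $L^1$ distance,
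\begin{align*}
\int\varphi\cdot\bigl(w(h)-E^f_hv\bigr)\,dx
&=\int\psi(h,\cdot)\cdot w(h)\,dx-\int\psi(0,\cdot)\cdot v\,dx\\
&=\int_0^h\!\!\int\bigl(\psi_t\cdot w+\psi_x\cdot f(w)\bigr)\,dx\,dt\\
&=\int_0^h\!\!\int\psi_x\cdot F(w)\,dx\,dt
\;\leq\;\epsilon\,h\,\TV(v;I).
\end{align*}
The last step is an integration by parts in $x$, followed by \eqref{E:F}.
Taking the supremum over $\varphi$ gives \eqref{E:lin}.
\end{proof}

\section{On the standing assumptions}\label{S:rem}

\begin{remark}
Properties (a)--(c) belong to the framework of \cite{BC}. The theorem on
tangent vectors quoted there was established for the SRS with small total
variation, for which (a) and (b) are known facts. Indeed, that semigroup is
unique \cite{Br1} and coincides with the vanishing viscosity limit, which
commutes with translations and satisfies (b), see \cite[Section~13]{BB}.

The first half of (c) is used in \cite{BC} when the contribution of a jump of
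$u$ is bounded by means of $\hat d$. In place of the second half, the proof of
\cite[Proposition~2.2]{BC} assumes that, for each state $\bar u$ and unit
vector $e$, the step from $\bar u$ to $\bar u+se$ is in $\D^g$ for small
$s>0$. Our proof works under that assumption too. The bound \eqref{E:linstep}
is then obtained for these steps, and it extends to all steps because
$\Dlin_h$ is linear, vanishes on constants and commutes with translations.

The usual domain is the $L^1$ closure of a sublevel set of the Glimm
functional. For $\hat d$ to make sense, one adds to it the functions that
agree on each bounded interval with one of its elements. This domain satisfies
(c), because deleting values from a piecewise constant function does not
increase the Glimm functional, see \cite[Section~3]{CG}.
\end{remark}

\begin{remark}
Axioms (i)--(iii) on an arbitrary domain do not imply \eqref{E:main}. To see
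the role of (c), take $n=1$, $f=0$, $g(u)=u$, and let both domains consist of
the translates of one smooth bump. The semigroups differ, but there are no
steps on which to measure the difference.

To see the role of (b), let $f=g$ be a smooth scalar flux that is negative on
$]-1,1[$ and zero elsewhere. Let $S^f$ be the entropy semigroup on the
nondecreasing functions with values in $[-2,2]$. Choose such a function $z$
with $z(0\pm)=\pm1$ and with $z-z(+\infty)$ not integrable near $+\infty$. It
is a stationary weak solution with an inadmissible jump. Let $S^g$ fix the
translates of $z$ and agree with $S^f$ on the elements of $\D^f$ that are
constant near $\pm\infty$. These two parts of $\D^g$ are at infinite distance,
so (i)--(iii), (a) and (c) hold. Here $\hat d(f,g)=0$, and yet $S^f_tz$ does
not remain equal to $S^g_tz=z$.
\end{remark}

\end{document}
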